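\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks=true,citecolor=blue,linkcolor=blue}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\nnz}{nnz}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\median}{median}

\title{A Short Proof of Input Sparsity Time\\ Kronecker Product Regression}
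\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kronecker product regression asks for a $(1+\eps)$-approximate minimizer of
\[
\|(A_1\otimes\cdots\otimes A_q)x-b\|_p ,
\]
where $A_\ell\in\R^{n_\ell\times d_\ell}$. Diao, Jayaram, Song, Sun, and Woodruff (NeurIPS, 2019) showed that, up to logarithmic factors and an additive polynomial in $d_1\cdots d_q/\eps$, this takes time $\sum_\ell\nnz(A_\ell)+\nnz(b)$ for $1\le p<2$, and time $\sum_\ell\nnz(A_\ell)$ for $p=2$. Musco, Musco, Woodruff, and Yasuda (FOCS, 2022) later removed the $\nnz(b)$ term, as a consequence of their theorem on active regression.

We give a short, direct proof. One argument covers every $p\in[1,2]$ and every $q$, avoids the $\nnz(b)$ term, and has polylogarithmic dependence on the inverse failure probability. The algorithm solves a few independently sampled problems and chooses among their solutions by a median. The sampling is analyzed by symmetrization, contraction, and the Cauchy--Schwarz inequality, with no net, chaining, $\ell_p$ subspace embedding, or initial constant-factor solution. The only result we import from randomized linear algebra is fast approximation of $\ell_2$ leverage scores. All-pairs regression follows in a few more lines.
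\end{abstract}

\section{Introduction}

An instance of Kronecker product regression consists of matrices $A_\ell\in\R^{n_\ell\times d_\ell}$ for $\ell=1,\dots,q$, and a vector $b\in\R^n$, where $n=\prod_\ell n_\ell$. With $d=\prod_\ell d_\ell$ and $p\in[1,2]$, the task is to solve
\[
\min_{x\in\R^d}\|Ax-b\|_p,\qquad A=A_1\otimes\cdots\otimes A_q,
\]
up to a factor $1+\eps$, with probability at least $1-\delta$. The matrix $A$ has $\prod_\ell\nnz(A_\ell)$ non-zero entries, so one wants to do this without writing it down.

Improving on \cite{dssw18}, Diao, Jayaram, Song, Sun, and Woodruff \cite{djssw19} solved the problem in input sparsity time. Their main theorem \cite[Theorem 3.7]{djssw19} gives, for $1\le p<2$ and constant $q$, the running time\footnote{Throughout, $\wt O$ hides factors polynomial in $\log n$.}
\begin{equation}\label{eq:oldp}
\wt O\left(\left(\sum_{\ell=1}^q\nnz(A_\ell)+\nnz(b)+\poly(d\log(1/\delta)/\eps)\right)\log(1/\delta)\right).
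\end{equation}
For $p=2$, a separate argument \cite[Theorem 3.1]{djssw19} gives
\begin{equation}\label{eq:old2}
\wt O\left(\sum_{\ell=1}^q\nnz(A_\ell)+\poly(dq/(\delta\eps))\right).
\end{equation}
The proof of \eqref{eq:oldp} finds a constant-factor solution $x'$ and then samples rows according to the residual $Ax'-b$. This vector is too long to compute. Most of the work goes into sampling from it implicitly, by means of products of $p$-stable sketches and heavy hitter data structures.

\paragraph{Active Regression.}
It has since been shown that the sampling probabilities need not depend on $b$. Chen and Derezi\'nski \cite{cd21} and Parulekar, Parulekar, and Price \cite{ppp21} proved that sampling by the Lewis weights of $A$ preserves \emph{differences} of costs, although it need not preserve the costs themselves. For $p=1$, both papers use the contraction principle to reduce to the estimates behind $\ell_1$ subspace embeddings. For $1<p<2$, the proof in \cite{cd21} passes to almost uniform Lewis weights and uses a Taylor expansion, and its sample size is linear in $1/\delta$.

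The closest work to ours, and the simplest route to the theorem that we know of, is due to Musco, Musco, Woodruff, and Yasuda \cite[Section 9]{mmwy22}. They show that Lewis weights multiply under Kronecker products, and then apply their active regression theorem. This gives time $\wt O(\sum_\ell\nnz(A_\ell)+\poly(d/\eps))$ for constant $p\ge1$, $q$, and $\delta$. The deduction is short, and the difficulty lies in the active regression theorem. Its proof obtains a constant-factor solution from a subspace embedding, splits the coordinates of the residual into large and small ones, and controls the small ones by chaining (or by a net, at the price of more samples). A further routine boosts the success probability.

\subsection{Our Contributions}

Our contribution is a simpler proof of \eqref{eq:oldp} and \eqref{eq:old2}. Both follow from the next statement; see Corollary \ref{cor:original}.

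\begin{theorem}[Restatement of Theorem \ref{thm:main}, Kronecker product $\ell_p$ regression]
Let $p\in[1,2]$, $q\ge1$, and $\eps,\delta\in(0,1/2)$. Given $A_1,\dots,A_q$ and query access to $b$, Algorithm \ref{alg:main} outputs $\wh x\in\R^d$ such that, with probability at least $1-\delta$,
\[
\|A\wh x-b\|_p\le(1+\eps)\min_{x\in\R^d}\|Ax-b\|_p .
\]
Its running time is
\[
\wt O\left(\sum_{\ell=1}^q\nnz(A_\ell)\log(1/\delta)+\poly(dq/\eps)\log^2(1/\delta)\right).
\]
\end{theorem}

The main point is that large entries of the residual need no separate treatment. Near an optimal solution with residual $\rho$, and after rescaling, the loss on row $i$ is Lipschitz with constant $p(|\rho_i|+M)^{p-1}$, where $M=\poly(d)$. These constants can be arbitrarily large. But $2(p-1)\le p$, so their \emph{second moment} is controlled by the optimal cost, and a second moment is all that the analysis requires (Lemma \ref{lem:deviation}).

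This one estimate also does the work of the other stages. Convexity extends it from a neighborhood of the optimum to a lower bound on all of $\R^d$, which replaces the subspace embedding and the constant-factor solution. It also lets each sample evaluate the solutions of the other samples, so a median gives high probability (Lemma \ref{lem:solve}). From the sampling distribution we need a single inequality, which passes to Kronecker products in one line (Lemma \ref{lem:product}). For each factor we obtain it by a short iteration (Lemma \ref{lem:weights}), without the existence or any property of Lewis weights.

Several ingredients are borrowed. Sampling one row from each factor comes from \cite{djssw19,mmwy22}. Comparing cost differences, and applying contraction to them when $p=1$, comes from \cite{cd21,ppp21}. Symmetrization followed by contraction is the standard treatment of Lipschitz losses \cite{lt91,bm02}, and localization by convexity is standard in statistics \cite{hp93}. Our selection rule is a relative of median-of-means tournaments \cite{lm20}. Our iteration is an additive variant of the Lewis weight iteration of Cohen and Peng \cite{cp15}.

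Our algorithm differs from those of \cite{djssw19}; what we reprove is the approximation guarantee, success probability, and running times \eqref{eq:oldp} and \eqref{eq:old2}. We do not optimize the polynomial. For constant $q$ we read $O(d^3\eps^{-2}\log(1/\delta))$ entries of $b$. The longer arguments of \cite{mmwy22} achieve a nearly linear dependence on $d$, as does \cite{djssw19} for $p=2$.

In Section \ref{sec:allpairs} we apply the same lemmas to the all-pairs regression problem of \cite{djssw19}.

\section{Preliminaries}

\paragraph{Notation.}
We write $[n]=\{1,\dots,n\}$, $\col(B)$ for the column span of $B$, and $\1$ for the all-ones vector. We assume $n\ge2$. Matrices are given as lists of non-zero entries. Arithmetic on reals, including taking powers, has unit cost. All implied constants are independent of $p\in[1,2]$ and of $q$.

\paragraph{Leverage Scores \& Dominating Distributions.}
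The $i$-th leverage score of $B\in\R^{N\times r}$ is
\[
\tau_i(B)=\max\{y_i^2: y\in\col(B),\ \|y\|_2\le1\}.
\]
It is the squared norm of the $i$-th row of an orthonormal basis of $\col(B)$, so $\sum_i\tau_i(B)=\rank(B)\le r$.

\begin{fact}[Theorem 29 of \cite{cw13}]\label{fact:leverage}
Given $B\in\R^{N\times r}$ with no zero rows and $\gamma\in(0,1/2)$, one can compute $\wt\tau\in\R_{\ge0}^N$ in time $\wt O((\nnz(B)+\poly(r))\log(1/\gamma))$ such that, with probability at least $1-\gamma$,
\[
\tau_i(B)\le\wt\tau_i\le2\tau_i(B)\quad\text{for all }i\in[N].
\]
\end{fact}

The cited theorem gives $(1\pm1/3)$-approximations with probability $2/3$. To get the form above, multiply by $3/2$ and take entrywise medians of $O(\log(1/\gamma))$ runs.

The next definition says that $K\pi$ bounds the $\ell_p$ sensitivities \cite{ls10} of the rows.

\begin{definition}[Dominating distribution]\label{def:dom}
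Let $K\ge1$. A probability vector $\pi\in\R_{>0}^N$ is \emph{$K$-dominating} for $B\in\R^{N\times r}$ if
\[
|v_i|^p\le K\pi_i\|v\|_p^p\quad\text{for all }v\in\col(B)\text{ and }i\in[N].
\]
\end{definition}

\paragraph{Small Regression Problems.}
Any polynomial time solver will do for the sampled problems. For completeness, we check that the subgradient method is enough.

\begin{fact}\label{fact:solver}
Given $B\in\R^{m\times d}$, $c\in\R^m$, and $\gamma\in(0,1)$, one can minimize $\|Bx-c\|_p^p$ to within a factor $1+\gamma$ in deterministic time $\poly(md/\gamma)$.
\end{fact}
\begin{proof}
Let $Q$ be an orthonormal basis of $\col(B)$ and $z=c-QQ^\top c$. It suffices to minimize the $\sqrt m$-Lipschitz convex function $F(y)=\|Qy-z\|_p$ to within a factor $1+\gamma/3$. Since $F(y)\ge\max\{\|y\|_2,\|z\|_2\}$, the minimum is at least $\|z\|_2$ and is attained in the ball $\|y\|_2\le F(0)\le\sqrt m\|z\|_2$. On this ball, $\lceil 9m^2/\gamma^2\rceil$ projected subgradient steps give additive error at most $\gamma\|z\|_2/3$ \cite[Theorem 3.2]{b15}.
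\end{proof}

\paragraph{Symmetrization \& Contraction.}
The following is classical; see \cite{lt91} and \cite[Chapter 26]{sb14}. We include the usual proof.

\begin{lemma}\label{lem:contraction}
Let $I_1,\dots,I_m$ be i.i.d.\ in $[n]$, and let $\sigma_1,\dots,\sigma_m$ be independent uniform signs, independent of the $I_j$. Let $(g_x)_{x\in T}$ and $(h_x)_{x\in T}$ be uniformly bounded families of real functions on $[n]$. Suppose that some $g_x$ is identically zero, and that $|g_x-g_y|\le|h_x-h_y|$ pointwise for all $x,y\in T$. Then
\[
\E\sup_{x\in T}\Big|\sum_{j=1}^m\big(g_x(I_j)-\E g_x(I_j)\big)\Big|\le4\,\E\sup_{x\in T}\sum_{j=1}^m\sigma_jh_x(I_j).
\]
\end{lemma}
\begin{proof}
Let $I_j'$ be independent copies of the $I_j$. By Jensen's inequality, and because swapping $I_j$ with $I_j'$ preserves the joint distribution,
\[
\E\sup_x\sum_j\big(g_x(I_j)-\E g_x(I_j)\big)\le\E\sup_x\sum_j\sigma_j\big(g_x(I_j)-g_x(I_j')\big)\le2\,\E\sup_x\sum_j\sigma_jg_x(I_j).
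\]
Now replace $g$ by $h$ in one term at a time. To treat term $j$, condition on everything except $\sigma_j$, and let $a_x$ be the sum of the other terms. Then
\[
2\,\E_{\sigma_j}\sup_x\big(a_x+\sigma_jg_x(I_j)\big)=\sup_{x,y}\big(a_x+a_y+|g_x(I_j)-g_y(I_j)|\big),
\]
where the absolute value may be inserted by symmetry in $x$ and $y$. The same identity holds for $h$, so the replacement does not decrease the expectation. This bounds the upper deviation with constant $2$, and the same argument applies to $-g$. Both one-sided suprema are non-negative because some $g_x$ vanishes, so their sum bounds the two-sided supremum.
\end{proof}

\section{Kronecker Product Regression}\label{sec:kron}

The method is given in Algorithm \ref{alg:main}. We compute a dominating distribution for each factor, and sample from the product of these distributions. Each of $k$ independent samples defines a cost $L_t$ and a near-minimizer $x_t$. Sample $t$ charges a candidate $x$ the amount $L_t(x)-L_t(x_t)$, and we return the candidate whose median charge is smallest.

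\begin{algorithm}[ht]
\caption{Kronecker Product $\ell_p$ Regression, $1\le p\le2$}\label{alg:main}
\begin{algorithmic}[1]
\Procedure{KroneckerRegression}{$A_1,\dots,A_q,b$}\Comment{Theorem \ref{thm:main}}
\State Discard the zero rows of each $A_\ell$. If some $A_\ell$ is zero, return $0$.
\State $(\pi^{(\ell)},K_\ell)\gets\textsc{Distribution}(A_\ell)$ for each $\ell\in[q]$.
\State \Return $\textsc{SampleAndSolve}(\bigotimes_\ell A_\ell,\ b,\ \bigotimes_\ell\pi^{(\ell)},\ \prod_\ell K_\ell)$\Comment{Products kept implicit}
\EndProcedure
\Statex
\Procedure{Distribution}{$B\in\R^{N\times r}$}\Comment{Lemma \ref{lem:weights}}
\State If $r=1$, return $\big((|B_i|^p/\|B\|_p^p)_{i\in[N]},\ 1\big)$.
\State $w\gets\1\in\R^N$
\For{$\lceil\log_2N\rceil$ rounds}
\State Compute estimates $\wt\tau$ of the leverage scores of $\diag(w)^{1/2-1/p}B$.\Comment{Fact \ref{fact:leverage}}
\State $w\gets\wt\tau+w/2$
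\EndFor
\State \Return $(w/\|w\|_1,\ 5r)$
\EndProcedure
\Statex
\Procedure{SampleAndSolve}{$A,b,\pi,K$}\Comment{Lemma \ref{lem:solve}}
\State $\eta\gets\eps/6$, \ $m\gets\lceil d(1024K/\eta)^2\rceil$, \ $k\gets$ the least odd integer $\ge8\ln(2/\delta)$.
\For{$t=1,\dots,k$}
\State Draw $I_1,\dots,I_m$ i.i.d.\ from $\pi$, and let $L_t(x)=\frac1m\sum_{j=1}^m|(Ax-b)_{I_j}|^p/\pi_{I_j}$.
\State Find $x_t$ with $L_t(x_t)\le(1+\eta/8)\min_xL_t(x)$.\Comment{Fact \ref{fact:solver}}
\EndFor
\State \Return an $\wh x\in\{x_1,\dots,x_k\}$ minimizing $R(x)=\median_{t\in[k]}\big(L_t(x)-L_t(x_t)\big)$
\EndProcedure
\end{algorithmic}
\end{algorithm}

\subsection{The $\ell_p$ Regression Algorithm}

We prove the main theorem first, using the lemmas of the next two subsections.

\begin{theorem}[Main result, Kronecker product $\ell_p$ regression]\label{thm:main}
Let $p\in[1,2]$, $q\ge1$, and $\eps,\delta\in(0,1/2)$. Let $A=A_1\otimes\cdots\otimes A_q\in\R^{n\times d}$, where $A_\ell\in\R^{n_\ell\times d_\ell}$. Given the $A_\ell$ and query access to $b\in\R^n$, Algorithm \ref{alg:main} outputs $\wh x$ such that, with probability at least $1-\delta$,
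\[
\|A\wh x-b\|_p\le(1+\eps)\min_{x\in\R^d}\|Ax-b\|_p .
\]
Its running time is
\[
\wt O\left(\sum_{\ell=1}^q\nnz(A_\ell)\log(1/\delta)+\poly(dq/\eps)\log^2(1/\delta)\right).
\]
\end{theorem}
\begin{proof}
It suffices to minimize $\|Ax-b\|_p^p$ to within a factor $1+\eps$. Zero rows of $A$ add a non-negative constant to this cost, so we may discard the zero rows of each factor, keeping the original indices for queries to $b$. Then $n_\ell\le\nnz(A_\ell)$.

The algorithm uses Fact \ref{fact:leverage} at most $\sum_\ell\lceil\log_2n_\ell\rceil\le2\log_2n$ times. With $\gamma=\delta/(4\log_2n)$, all of these calls succeed with probability at least $1-\delta/2$. In that case each $\pi^{(\ell)}$ is $K_\ell$-dominating for $A_\ell$ by Lemma \ref{lem:weights}. By Lemma \ref{lem:product}, $\pi=\bigotimes_\ell\pi^{(\ell)}$ is then $K$-dominating for $A$, where $K=\prod_\ell K_\ell$. Lemma \ref{lem:solve} gives the approximation guarantee, with a further failure probability of $\delta/2$.

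For the running time, note that $K_\ell=1$ if $d_\ell=1$, and $K_\ell=5d_\ell\le d_\ell^4$ otherwise. Hence $K\le\min\{5^qd,d^4\}$ and $m=\poly(d/\eps)$. Computing the $\pi^{(\ell)}$ and their prefix sums takes time $\wt O(\sum_\ell(\nnz(A_\ell)+\poly(d_\ell))\log(1/\delta))$. A sample from $\pi$ consists of one independent sample from each $\pi^{(\ell)}$. Drawing it, and forming its probability and its row of $A$, takes time $\wt O(qd)$. Finally, the $k=O(\log(1/\delta))$ small problems take time $k\poly(d/\eps)$, and the $k^2$ values $L_t(x_s)$ take time $O(k^2md)$.
\end{proof}

\begin{corollary}[The bounds of \cite{djssw19}]\label{cor:original}
The guarantee of Theorem \ref{thm:main} is achieved in time \eqref{eq:oldp} when $q$ is constant and $b$ is given as a list of its non-zero entries. With query access to $b$, it is achieved in time \eqref{eq:old2} for every $q$.
\end{corollary}
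\begin{proof}
For \eqref{eq:oldp}, sort the list in time $\wt O(\nnz(b))$ and answer queries by binary search. For \eqref{eq:old2}, if $\delta\ge1/n$ then $\log(1/\delta)$ is absorbed by $\wt O$. Otherwise $\nnz(A_\ell)\le nd\le d/\delta$, and the whole running time is $\poly(dq/(\delta\eps))$.
\end{proof}

\subsection{Computing a Dominating Distribution}

\begin{lemma}[One factor]\label{lem:weights}
Let $B\in\R^{N\times r}$ have no zero rows. If all of its calls to Fact \ref{fact:leverage} succeed, then \textup{\textsc{Distribution}}$(B)$ returns a pair $(\pi,K)$ such that $\pi$ is $K$-dominating for $B$.
\end{lemma}
\begin{proof}
The case $r=1$ is immediate. Otherwise $w$ stays positive, and we claim that at all times
\begin{equation}\label{eq:invariant}
|v_i|^p\le w_i\quad\text{for all }i\in[N]\text{ and all }v\in\col(B)\text{ with }\|v\|_p=1.
\end{equation}
This is true for $w=\1$. Suppose it holds at the start of a round. Fix such a $v$ and let $y_i=w_i^{1/2-1/p}v_i$. Since $p\le2$,
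\[
y_i^2=|v_i|^p\,\big(|v_i|^p/w_i\big)^{2/p-1}\le|v_i|^p .
\]
Thus $\|y\|_2\le1$, and so $y_i^2\le\wt\tau_i$ by the definition of leverage scores. The weighted AM--GM inequality now gives
\[
|v_i|^p=(y_i^2)^{p/2}\,w_i^{1-p/2}\le\tfrac p2\,\wt\tau_i+\big(1-\tfrac p2\big)w_i\le\wt\tau_i+w_i/2 ,
\]
which is \eqref{eq:invariant} for the new weights.

Each round replaces $\|w\|_1$ by at most $2r+\|w\|_1/2$. It starts at $N$, so after $\lceil\log_2N\rceil$ rounds it is at most $4r+1\le5r$. Together with \eqref{eq:invariant}, this proves the lemma.
\end{proof}

\begin{lemma}[Products]\label{lem:product}
If $\pi$ is $K$-dominating for $B$ and $\pi'$ is $K'$-dominating for $B'$, then $\pi\otimes\pi'$ is $KK'$-dominating for $B\otimes B'$.
\end{lemma}
\begin{proof}
A vector in $\col(B\otimes B')$, arranged as a matrix, has the form $Y=BX(B')^\top$. Its columns lie in $\col(B)$ and its rows lie in $\col(B')$. Therefore
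\[
|Y_{ij}|^p\le K\pi_i\sum_{u}|Y_{uj}|^p\le KK'\pi_i\pi_j'\sum_{u,v}|Y_{uv}|^p.\qedhere
\]
\end{proof}

\subsection{Sampling From a Dominating Distribution}

In this subsection $A\in\R^{n\times d}$ is an arbitrary matrix, $b\in\R^n$, and $\pi$ is $K$-dominating for $A$. Let $L(x)=\|Ax-b\|_p^p$, and let $x^*$ minimize $L$. With $L_t$ as in Algorithm \ref{alg:main}, define the true and sampled excess costs
\[
D(x)=L(x)-L(x^*)\ge0,\qquad D_t(x)=L_t(x)-L_t(x^*).
\]
Both are convex and vanish at $x^*$. For the analysis only, fix any $\Lambda>L(x^*)$ and let
\[
T=\{x\in\R^d: D(x)\le\Lambda\}.
\]
At the end we let $\Lambda$ decrease to $L(x^*)$. In this way the case $L(x^*)=0$ needs no separate argument.

\begin{lemma}[Deviation of the excess cost]\label{lem:deviation}
For each $t$,
\[
\E\sup_{x\in T}|D_t(x)-D(x)|\le128\,K\Lambda\sqrt{d/m}.
\]
\end{lemma}
\begin{proof}
After scaling $A$ and $b$, we may assume $\Lambda=1$. For $i\in[n]$, set
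\[
\rho(i)=\frac{(Ax^*-b)_i}{\pi_i^{1/p}},\qquad f_x(i)=\frac{(A(x-x^*))_i}{\pi_i^{1/p}},\qquad g_x(i)=|\rho(i)+f_x(i)|^p-|\rho(i)|^p .
\]
Then $g_{x^*}=0$ and $D_t(x)=\frac1m\sum_jg_x(I_j)$. For $I\sim\pi$ we have $\E g_x(I)=D(x)$ and $\E|\rho(I)|^p=L(x^*)\le1$.

\paragraph{The Lipschitz constants.}
For $x\in T$, the triangle inequality gives $\|A(x-x^*)\|_p\le2^{1/p}+1\le3$. By Definition \ref{def:dom}, it follows that $|f_x(i)|\le M:=3K^{1/p}$ for every $i$. The function $|\cdot|^p$ is $pa^{p-1}$-Lipschitz on $[-a,a]$, so for $x,y\in T$,
\begin{equation}\label{eq:lipschitz}
|g_x(i)-g_y(i)|\le H(i)\,|f_x(i)-f_y(i)|,\qquad\text{where } H(i)=p\,(|\rho(i)|+M)^{p-1}.
\end{equation}
Since $0\le2(p-1)\le p$, the inequalities of Jensen and Minkowski give
\begin{equation}\label{eq:moment}
\big(\E H(I)^2\big)^{1/2}\le p\,\big(\E(|\rho(I)|+M)^p\big)^{(p-1)/p}\le2(1+M)^{p-1}.
\end{equation}

\paragraph{The linear process.}
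Let $z_x=(H(I_j)f_x(I_j))_{j\in[m]}\in\R^m$. By \eqref{eq:lipschitz} and Lemma \ref{lem:contraction} with $h_x=Hf_x$,
\begin{equation}\label{eq:linear}
\E\sup_{x\in T}|D_t(x)-D(x)|\le\frac4m\,\E\sup_{x\in T}\langle\sigma,z_x\rangle .
\end{equation}
Condition on $I_1,\dots,I_m$. The vectors $z_x$ depend linearly on $x-x^*$, so they lie in a subspace of dimension at most $d$. Let $P$ be the orthogonal projection onto it. Then $\E_\sigma\|P\sigma\|_2^2=\tr P\le d$, and for all $x\in T$,
\[
\langle\sigma,z_x\rangle=\langle P\sigma,z_x\rangle\le\|P\sigma\|_2\cdot M\Big(\sum_{j=1}^mH(I_j)^2\Big)^{1/2}.
\]
Taking expectations, and using Cauchy--Schwarz, \eqref{eq:moment}, and $1+M\le4K^{1/p}$, we obtain
\[
\E\sup_{x\in T}\langle\sigma,z_x\rangle\le\sqrt d\cdot M\cdot2\sqrt m\,(1+M)^{p-1}\le2(1+M)^p\sqrt{dm}\le32K\sqrt{dm}.
\]
Substituting this into \eqref{eq:linear} completes the proof.
\end{proof}

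\begin{lemma}[Sample and solve]\label{lem:solve}
With probability at least $1-\delta/2$, the output $\wh x$ of \textup{\textsc{SampleAndSolve}}$(A,b,\pi,K)$ satisfies $L(\wh x)\le(1+\eps)L(x^*)$.
\end{lemma}
\begin{proof}
Call $t\in[k]$ \emph{good} if
\[
\sup_{x\in T}|D_t(x)-D(x)|\le\eta\Lambda\qquad\text{and}\qquad L_t(x^*)\le8\Lambda .
\]
By Markov's inequality, each condition fails with probability at most $1/8$. For the first we use Lemma \ref{lem:deviation} and the choice of $m$, and for the second we use $\E L_t(x^*)=L(x^*)$. By Hoeffding's inequality, more than half of the indices are good with probability at least $1-e^{-k/8}\ge1-\delta/2$. Assume that this happens.

\paragraph{One good sample.}
For good $t$, we claim that
\begin{equation}\label{eq:lower}
D_t(x)\ge\min\{D(x),\Lambda\}-\eta\Lambda\quad\text{for all }x\in\R^d.
\end{equation}
For $x\in T$ this is immediate. For $x\notin T$, choose $\theta\in(0,1)$ so that $y=(1-\theta)x^*+\theta x$ has $D(y)=\Lambda$. Convexity gives $\theta D_t(x)\ge D_t(y)\ge(1-\eta)\Lambda>0$, which proves \eqref{eq:lower}.

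The choice of $x_t$ gives $D_t(x_t)\le(\eta/8)L_t(x^*)\le\eta\Lambda$. Comparing this with \eqref{eq:lower} at $x=x_t$, and using $2\eta<1$, we get
\begin{equation}\label{eq:candidate}
|D_t(x_t)|\le\eta\Lambda\qquad\text{and}\qquad D(x_t)\le2\eta\Lambda .
\end{equation}

\paragraph{The median.}
Fix a good $s$. By \eqref{eq:candidate}, $x_s\in T$. Note that $L_t(x)-L_t(x_t)=D_t(x)-D_t(x_t)$. So for every good $t$, by \eqref{eq:lower} and \eqref{eq:candidate},
\begin{align*}
L_t(x_s)-L_t(x_t)&\le D(x_s)+2\eta\Lambda\le4\eta\Lambda,\\
L_t(\wh x)-L_t(x_t)&\ge\min\{D(\wh x),\Lambda\}-2\eta\Lambda .
\end{align*}
A majority of the $t$ are good, so the medians $R(x_s)$ and $R(\wh x)$ obey the same bounds. As $R(\wh x)\le R(x_s)$, we conclude that $\min\{D(\wh x),\Lambda\}\le6\eta\Lambda=\eps\Lambda$, and hence that $D(\wh x)\le\eps\Lambda$.

We have shown that $\Pr[D(\wh x)\le\eps\Lambda]\ge1-\delta/2$ for every $\Lambda>L(x^*)$. The algorithm does not depend on $\Lambda$, so letting $\Lambda\downarrow L(x^*)$ proves the lemma.
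\end{proof}

\section{All-Pairs Regression}\label{sec:allpairs}

For $A\in\R^{n\times d}$ and $b\in\R^n$, let $\bar A=A\otimes\1-\1\otimes A$ and $\bar b=b\otimes\1-\1\otimes b$. The row of $\bar A$ with index $(i,j)$ is the difference of rows $i$ and $j$ of $A$. In \cite[Section 4]{djssw19}, the problem $\min_x\|\bar Ax-\bar b\|_p$ is solved with a second sampling data structure. Lemma \ref{lem:solve} applies to any matrix, so here we only need a dominating distribution for $\bar A$.

\begin{theorem}[All-pairs regression]\label{thm:allpairs}
Let $p\in[1,2]$ and $\eps,\delta\in(0,1/2)$. In time
\[
\wt O\big((\nnz(A)+n)\log(1/\delta)+\poly(d/\eps)\log^2(1/\delta)\big)
\]
one can compute $\wh x$ such that $\|\bar A\wh x-\bar b\|_p\le(1+\eps)\min_x\|\bar Ax-\bar b\|_p$ with probability at least $1-\delta$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:weights}, with probability at least $1-\delta/2$ we obtain a $K$-dominating distribution $\pi$ for $[A,\1]$, where $K=5(d+1)$. Let $\bar\pi_{ij}=(\pi_i+\pi_j)/(2n)$. To sample from $\bar\pi$, draw one index from $\pi$ and one uniformly, and order them at random.

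Fix $x$, and let $v=Ax$ and $u_i=\frac1n\sum_j(v_i-v_j)$. Then $u\in\col([A,\1])$, and $\|u\|_p^p\le\|\bar Ax\|_p^p/n$ by Jensen's inequality. Hence
\[
|v_i-v_j|^p=|u_i-u_j|^p\le2(|u_i|^p+|u_j|^p)\le2K(\pi_i+\pi_j)\|u\|_p^p\le4K\bar\pi_{ij}\|\bar Ax\|_p^p .
\]
So $\bar\pi$ is $4K$-dominating for $\bar A$, and Lemma \ref{lem:solve} applies. The running time is bounded as in Theorem \ref{thm:main}.
\end{proof}

When $\nnz(A)\ge n$, the argument of Corollary \ref{cor:original} turns this into the bound $\wt O(\nnz(A)+\poly(d/(\eps\delta)))$ of \cite[Theorem 4.1]{djssw19}. The algorithm given there also takes time at least $n$.

\end{document}
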